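\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\sat}{\mathit{sat}}
\newcommand{\cl}{\mathit{claim}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newenvironment{claimproof}{\par\noindent\textit{\underline{Proof}:} }{\hfill$\diamond$\par\medskip}

\title{Proportionality Despite Free-Riding in Multi-Issue Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Proportional voting rules are fair with respect to the ballots that are cast.
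Since these rules reward free-riding, the ballots may say little about what voters want.
We determine how much proportionality with respect to the \emph{true} preferences can be guaranteed when all voters are strategic.
If preferences are private and independent across voters, and satisfaction is measured in expectation, the answer is one half.
For every such distribution on $n$ voters, there is a Bayesian incentive compatible mechanism without money that lies in the $(2+2/n)$-approximate core.
This holds for arbitrary outcomes and nonnegative utilities.
No constant below $2$ can be achieved in any equilibrium of any mechanism, even for extended justified representation (EJR) and identically distributed approval preferences.
We also show that standard rules, given one sampled profile, approximate EJR within a constant factor in every equilibrium.
\end{abstract}

\section{Introduction}

A group that decides many issues does not have to let the majority win all of them.
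Rules such as Proportional Approval Voting (PAV) give more weight to voters who are satisfied less often, and thereby give each like-minded group a share of the decisions that matches its size~\cite{CGP24}.
The same feature invites \emph{free-riding}: a voter hides her approval of a popular candidate, appears less satisfied than she is, and gains influence elsewhere.
Lackner, Maly, and Nardi~\cite{LMN23} showed that even very weak fairness requirements make this possible.
They studied the gains and risks of a single free-rider among sincere voters, and left the effect of many free-riders open.

This effect decides what a proportionality guarantee is worth.
If everybody free-rides, the ballots need not reveal any common interest, and a guarantee about ballots becomes empty.
Indeed, PAV has equilibria in which each of $n$ voters receives only a $1/n$ fraction of what she is owed (Example~\ref{ex:pav}).
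Insisting on strategyproofness runs into impossibility theorems~\cite{Pet18,DDEIL23,BBPS21}.
We therefore ask: \emph{how much proportionality with respect to the true preferences can be guaranteed in equilibrium?}

We answer this question in the independent private values model.
Each voter knows her own preferences and the distribution of the others' preferences.
Preferences are independent across voters, but may be arbitrarily correlated across issues.
Guarantees refer to the satisfaction that a voter expects given her own preferences.
Our results are as follows.

\begin{itemize}
\item For every such distribution, there is a mechanism in which truthful voting is an exact equilibrium and which lies in the $(2+2/n)$-approximate core (Theorem~\ref{thm:main} and Corollary~\ref{cor:core}).
It approximates EJR within the same factor and achieves half of the optimal Nash welfare.
It uses no money and excludes nobody from the outcome.
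The result holds for every finite set of outcomes and all nonnegative utilities.
Hence it also covers lotteries over committees, budget division, and the allocation of indivisible goods.

\item The constant $2$ is optimal (Theorem~\ref{thm:lower}).
For every $\alpha<2$, there is an approval election with identically distributed voters in which no equilibrium of any mechanism satisfies $\alpha$-EJR.
The only deviation used in the proof is to hide the approval of one popular candidate.

\item Standard rules can be made proportional in \emph{every} equilibrium, using just one profile sampled from the distribution (Theorem~\ref{thm:sample}).
The loss is a factor of $4$ in general.
For symmetric equilibria among identically distributed voters, it is the optimal factor of $2$.
No sample and no independence are needed if each voter is sincere with probability $\rho$; the loss is then $1/\rho$ (Theorem~\ref{thm:sincere}).
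\end{itemize}

The positive results share one idea.
We do not try to deter free-riding.
Instead, we make sure that every election also contains ballots that are distributed like the true preferences.
A voter who votes sincerely then finds as many allies as she would in a sincere electorate, whatever the others do, and in equilibrium she does at least as well as that.
The additional ballots take up at most half of the decision power.

\subsection{Structure}

Section~\ref{sec:model} contains the definitions.
We construct the mechanism in Section~\ref{sec:main} and prove the matching lower bound in Section~\ref{sec:lower}.
Section~\ref{sec:every} treats standard rules, including sequential ones.
Section~\ref{sec:discussion} discusses the limits of our results and open problems.

\subsection{Related Work}

We use the model of \emph{multi-issue decisions} of Lackner, Maly, and Nardi~\cite{LMN23}, which is also studied as perpetual or temporal voting.
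EJR was introduced for committees by Aziz et al.~\cite{ABC17} and adapted to this model by Chandak, Goel, and Peters~\cite{CGP24}.
Our core is that of Fain, Munagala, and Shah~\cite{FMS18}, evaluated after voters learn their own preferences, as is customary under incomplete information~\cite{Wil78,Mye07}.

The conflict between \emph{proportionality and strategyproofness} was established by Peters~\cite{Pet18} for committees and by Delemazure et al.~\cite{DDEIL23} for party-approval elections.
In budget division, no strategyproof and efficient rule gives every voter positive utility~\cite{BBPS21}, and the standard strategyproof rules miss average fair share by a factor that is linear in $n$ or unbounded~\cite{ABM20,ALLSV24}.
These results concern dominant strategies.
Our lower bound covers all equilibria of all mechanisms.

Several papers \emph{relax the incentive requirement}.
Fain, Goel, and Munagala~\cite{FGM16} give an approximately truthful mechanism that approximates the core in large electorates.
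Aziz, Lederer, and Vollen~\cite{ALV26} show that a manipulator of the Nash product rule can at most double her utility.
Such bounds limit the gain of a manipulator, but not the harm to society when everybody manipulates.
Borodin and Lueger~\cite{BL26} ask how strategic ballots affect proportionality in temporal voting and give lower bounds for one strategic voter.
Haret et al.~\cite{HKMS24} relate proportionality axioms to equilibria of budgeting games with complete information.
Onyeze et al.~\cite{OLBT25} obtain approximate core equilibria for repeatedly allocated public goods, but their goods are excludable.
We are not aware of an earlier constant-factor approximation of EJR or the core in exact equilibrium for private preferences and non-excludable outcomes.

In \emph{mechanism design}, the classical solutions to the free-rider problem use money~\cite{GL77,AGV79}.
Without money, Jackson and Sonnenschein~\cite{JS07} link many decisions whose preferences are independent across issues, and Cole, Gkatzelis, and Goel~\cite{CGG13} approximate Nash welfare by discarding private goods.
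We borrow several tools from this area.
Running a rule on surrogate types that follow the prior is due to Hartline, Kleinberg, and Malekian~\cite{HKM11} and Bei and Huang~\cite{BH11}; they assign surrogates by means of payments, which we do not have.
Replacing the prior by one sample is familiar from auctions~\cite{DRY15}.
Our lower bound uses that few independent voters can have a large influence on one public decision~\cite{MP90,AS00}.

\section{The Model}\label{sec:model}

There are voters $N=[n]=\{1,\dots,n\}$ and $k$ issues with finite candidate sets $C_1,\dots,C_k$.
The set of \emph{outcomes} is $Z=C_1\times\dots\times C_k$.
The \emph{type} $t_v$ of voter $v$ specifies the candidates she truly approves in each issue.
Her \emph{satisfaction} $\sat(t_v,z)$ is the number of issues whose winner in $z$ she approves.
For a lottery over outcomes, we take the expectation.
We assume that each type has positive satisfaction with some outcome.

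The type profile $t=(t_v)_{v\in N}$ is drawn from a commonly known \emph{prior} $\pi$.
We write $\pi_v$ for the distribution of $t_v$ and $T_v$ for its support.
Except in Theorem~\ref{thm:sincere}, the types of different voters are independent.

\subsection{Mechanisms and Equilibria}

A \emph{mechanism} is any game that the voters play, in one or more rounds, to select a possibly random outcome.
A strategy prescribes a behavior for each type of a voter.
An \emph{equilibrium} is a Bayes--Nash equilibrium: no type of any voter can increase its expected satisfaction by behaving differently.
Given an equilibrium, we denote by $U_v(t_v)$ the expected true satisfaction of voter $v$ when her type is $t_v$.

A \emph{direct} mechanism maps reported type profiles to lotteries over $Z$.
It is \emph{Bayesian incentive compatible} (BIC) if reporting the truth is an equilibrium.
In particular, neither free-riding nor any other misreport then pays off in expectation.

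Every voting rule is a mechanism.
By PAV we mean the optimization-based rule that maximizes $\sum_{v}\bigl(1+\frac12+\dots+\frac1{a_v}\bigr)$, where $a_v$ is the satisfaction of $v$ according to her ballots.
Ties are broken by a fixed order on the outcomes.

\begin{example}\label{ex:pav}
Let $k=n\geq2$, and let every issue have the candidates $c,c_1,\dots,c_n$.
Voter $v$ approves $\{c,c_v\}$ throughout.
With sincere ballots, PAV gives everybody satisfaction $n$.
If every voter $v$ reports only $\{c_v\}$, everybody has satisfaction $1$.
This is an equilibrium.
Suppose that, after a deviation of $v$, two issues are won by candidates in $\{c,c_v\}$.
Then some $c_u$ with $u\neq v$ never wins.
Giving a suitable one of the two issues to $c_u$ adds $1$ to the score and removes at most $1/2$, contradicting optimality.
\end{example}

\subsection{Proportionality}

For a profile $t$ and a group $G\subseteq N$, let $\ell(G,t)$ be the number of issues in which the members of $G$ have a commonly approved candidate.
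EJR demands that some member of $G$ has satisfaction at least $\ell(G,t)|G|/n$, rounded down.

With private preferences, a voter's complaint depends on her type.
A \emph{coalition} is thus a family of sets $E_v\subseteq T_v$, not all empty.
Its members at profile $t$ are $S(t)=\{v: t_v\in E_v\}$.

\begin{definition}[EJR]\label{def:ejr}
An \emph{objection} consists of a coalition and, for each profile $t$, a partition of $S(t)$ into groups.
If $v$ belongs to group $G$ at $t$, let $\cl_v(t)=\ell(G,t)|G|/n$.
We say that $U$ satisfies \emph{$\alpha$-EJR up to $\beta$} if every objection contains a type $t_v\in E_v$ with
\[
\alpha\,\bigl(U_v(t_v)+\beta\bigr)\;\geq\;\E[\cl_v(t)\mid t_v].
\]
For $\beta=0$, we speak of $\alpha$-EJR.
\end{definition}

The core allows far more objections.
The members need not agree on anything, and they may choose the entire outcome with probability $|S(t)|/n$.

\begin{definition}[Core]\label{def:core}
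We say that $U$ is in the \emph{$\alpha$-core} if, for every coalition and every map $y$ from type profiles to lotteries over $Z$, there is a type $t_v\in E_v$ with
\[
\alpha\, U_v(t_v)\;\geq\;\E\Bigl[\tfrac{|S(t)|}{n}\,\sat(t_v,y(t))\Bigm| t_v\Bigr].
\]
\end{definition}

In both definitions, the coalition may use the whole true profile and faces no incentive constraints.
If every voter has a single type, we obtain the usual notions for lotteries.
The $\alpha$-core implies $\alpha$-EJR: let $y(t)$ pick group $G$ with probability $|G|/|S(t)|$ and elect its commonly approved candidates.
Without incentive constraints, $1$-EJR can always be satisfied (Proposition~\ref{prop:rules} and Lemma~\ref{lem:average}).
Any loss with respect to EJR is therefore due to strategic behavior.

Knowing the prior does not replace asking the voters.

\begin{example}\label{ex:labels}
Let $s$ divide $n$ and let $L=n^3$.
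In every issue, the candidates are the $s$-element subsets of $[L]$.
Each voter has a uniformly random label in $[L]$ and approves the sets that contain it.
Any $s$ voters agree in all issues, so everybody can claim $ks/n$.
A mechanism that relies on the prior alone yields an average satisfaction of $ks/L$.
Letting a random voter name the winners yields at most $k/n+ks/L$.
\end{example}

\section{Possibility of Proportionality in Equilibrium}\label{sec:main}

In this section, $Z$ is an arbitrary finite set, the $T_v$ are arbitrary finite sets, and each $\sat(t_v,\cdot)$ is an arbitrary nonnegative function on $Z$ that is not identically zero.

With known preferences, a lottery that maximizes Nash welfare satisfies $\sum_v\sat(t_v,z)/U_v\leq n$ for all $z$, and this inequality implies that it is in the core~\cite{FGM16,ABM20}.
We show that incentives cost only a factor of two in this inequality.

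\begin{theorem}\label{thm:main}
For every prior with independent types, there is a BIC mechanism such that all $U_v(t_v)$ are positive and
\[
\Phi(t)=\max_{z\in Z}\ \sum_{v\in N}\frac{\sat(t_v,z)}{U_v(t_v)}
\]
satisfies $\E[\Phi(t)]\leq 2n$ as well as $\E[\Phi(t)\mid t_v]\leq 2n+2$ for all $v\in N$ and $t_v\in T_v$.
\end{theorem}

We first draw the consequences.
The \emph{Nash welfare} of $U$ is $\exp\bigl(\frac1n\sum_v\E[\ln U_v(t_v)]\bigr)$.

\begin{corollary}\label{cor:core}
The mechanism of Theorem~\ref{thm:main} is in the $(2+2/n)$-core.
In multi-issue elections, it satisfies $(2+2/n)$-EJR.
Its Nash welfare is at least half of that of any map from true profiles to lotteries, whether incentive compatible or not.
\end{corollary}

\begin{proof}
Let $\alpha=2+2/n$ and suppose that a coalition and a map $y$ violate Definition~\ref{def:core}.
Multiply the violated inequality of each $t_v\in E_v$ by $\pi_v(t_v)/U_v(t_v)$ and sum up.
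This gives the contradiction
\[
\alpha\,\E|S|
<\E\Bigl[\frac{|S|}{n}\sum_{v\in S}\frac{\sat(t_v,y(t))}{U_v(t_v)}\Bigr]
\leq\frac{\E\bigl[|S|\,\Phi\bigr]}{n}
=\frac1n\sum_{v}\sum_{t_v\in E_v}\pi_v(t_v)\,\E[\Phi\mid t_v]
\leq\alpha\,\E|S|.
\]
Next, let $U^y$ be the expected satisfactions under an arbitrary map $y$.
Then $\sum_v\E[U^y_v(t_v)/U_v(t_v)]\leq\E[\Phi]\leq2n$.
By Jensen's inequality, $\frac1n\sum_v\E[\ln(U^y_v(t_v)/U_v(t_v))]\leq\ln2$.
\end{proof}

To prove Theorem~\ref{thm:main}, we construct an auxiliary game in which voters may well lie.
The final mechanism plays an equilibrium of this game on their behalf.

\subsection{Reports and Shadows}

In the auxiliary game, voter $v$ submits a \emph{report} $r\in T_v$, and the mechanism attaches a second type $p\in T_v$ to it, which we call its \emph{shadow}.
Shadows restore the types that are reported too rarely.

Let $d_v$ be a distribution on $T_v$, to be thought of as the distribution of the reports of $v$.
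With $a^+=\max\{a,0\}$, let
\[
q_v(r)=\frac{\pi_v(r)}{\max\{\pi_v(r),d_v(r)\}},\qquad
\tau_v=\sum_{p\in T_v}\bigl(\pi_v(p)-d_v(p)\bigr)^+ .
\]
With probability $q_v(r)$, report $r$ is its own shadow.
Otherwise, the shadow is drawn with probabilities $(\pi_v(p)-d_v(p))^+/\tau_v$.
If $\tau_v=0$, then $d_v=\pi_v$ and the second case does not occur.
This is the standard maximal coupling of $d_v$ and $\pi_v$.

\begin{lemma}\label{lem:shadow}
Shadows have the following properties.
\begin{enumerate}
\item[(i)] If the report has distribution $d_v$, then the shadow has distribution $\pi_v$.
\item[(ii)] If $p$ can be the shadow of a report $r\neq p$, then report $p$ is always its own shadow.
\item[(iii)] The probability that report $r$ has shadow $p$ is continuous in $d_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d_v(r)q_v(r)=\min\{\pi_v(r),d_v(r)\}$, so the second case has total probability $\tau_v$.
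Thus, the shadow is $p$ with probability $\min\{\pi_v(p),d_v(p)\}+(\pi_v(p)-d_v(p))^+=\pi_v(p)$.
In (ii), we must have $d_v(p)<\pi_v(p)$, and hence $q_v(p)=1$.
For (iii), note that $q_v$ is continuous because $\pi_v$ is positive on $T_v$.
This leaves only the point $d_v=\pi_v$, where the probability $1-q_v(r)$ of the second case tends to $0$.
\end{proof}

\subsection{The Auxiliary Game}

Fix $\eps>0$.
The game has two kinds of parameters: the distributions $d_v$, and a weight $\lambda_v(r)>0$ for every $v\in N$ and $r\in T_v$.
Given reports $r_v$, shadows $p_v$ are drawn independently.
Voter $v$ contributes to outcome $z$ the \emph{score}
\[
\varphi_v(z)=\max\bigl\{\lambda_v(r_v)\,\sat(r_v,z),\ \lambda_v(p_v)\,\sat(p_v,z)\bigr\}.
\]
Let $F(z)=\sum_v\varphi_v(z)$.
The outcome $z^*$ is drawn with probabilities proportional to $e^{F(z)/\eps}$.
Given the reports and shadows, the expectation of $F(z^*)$ equals $\eps\ln\sum_ze^{F(z)/\eps}$ minus $\eps$ times the entropy of $z^*$.
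Therefore,
\begin{equation}\label{eq:softmax}
\max_zF(z)\leq\E[F(z^*)\mid\text{reports and shadows}]+\eps\ln|Z|.
\end{equation}

We write $\E_{v,r}$ for the expectation when $v$ reports $r$ and every other voter $u$ independently reports according to $d_u$.
Let $V_v(t_v,r)=\E_{v,r}[\sat(t_v,z^*)]$.
A strategy $\sigma_v$ assigns to each type $t_v$ a distribution $\sigma_v(\cdot\mid t_v)$ over reports.
We now choose the parameters together with an equilibrium.

\begin{lemma}\label{lem:fixed}
There are weights $\lambda$ and strategies $\sigma$ such that, for $d_v(r)=\sum_{t_v}\pi_v(t_v)\sigma_v(r\mid t_v)$, the following holds for all $v$ and $t_v$:
\begin{enumerate}
\item[(i)] $\sigma_v(\cdot\mid t_v)$ is supported on reports $r$ that maximize $V_v(t_v,r)$;
\item[(ii)] $\lambda_v(t_v)=1/(V_v(t_v,t_v)+\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the largest value of $\sat$.
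The pairs $(\lambda,\sigma)$ with all weights in $[1/(B+\eps),1/\eps]$ form a compact convex set.
By Lemma~\ref{lem:shadow}(iii), all values $V_v(t_v,r)$ are continuous on this set.
Map $(\lambda,\sigma)$ to the set of pairs $(\lambda',\sigma')$ that satisfy (i) and (ii) for the values $V$ computed from $(\lambda,\sigma)$.
This correspondence has nonempty convex values and a closed graph.
By Kakutani's theorem, it has a fixed point.
\end{proof}

From now on, $\lambda$ and $d$ are fixed as in Lemma~\ref{lem:fixed}; they do not change when a voter deviates.
The next lemma is the key step.
It says that a report and its shadow each account for at most one unit of score.
For the shadow this is not immediate, since its weight was calibrated for a situation in which it is itself the report.

\begin{lemma}\label{lem:two}
For every voter $v$ and every report $r\in T_v$, we have $\E_{v,r}[\varphi_v(z^*)]\leq2$.
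\end{lemma}

\begin{proof}
For $p\in T_v$, write $f_p(z)=\lambda_v(p)\sat(p,z)$.
By Lemma~\ref{lem:fixed}(ii),
\begin{equation}\label{eq:unit}
\E_{v,p}[f_p(z^*)]=\lambda_v(p)V_v(p,p)\leq1\qquad\text{for all }p\in T_v.
\end{equation}
Let $Z_p=\{z:f_p(z)>f_r(z)\}$.
If $v$ reports $r$ and her shadow is $p$, then
\[
\varphi_v(z)\leq f_r(z)+f_p(z)\cdot\mathbf 1[z\in Z_p].
\]
At $z=z^*$, the first summand has expectation at most $1$ by~\eqref{eq:unit}.
We show that the second has expectation at most $1$ conditional on each possible shadow $p$.

For $p=r$, the set $Z_p$ is empty.
So let $p\neq r$.
Fix the reports and shadows of the other voters and let $R(z)=\sum_{u\neq v}\varphi_u(z)$.
An outcome $z\in Z_p$ is selected with probability
\[
\frac{e^{(f_p(z)+R(z))/\eps}}{\sum_{z'}e^{(\max\{f_r(z'),f_p(z')\}+R(z'))/\eps}}
\;\leq\;
\frac{e^{(f_p(z)+R(z))/\eps}}{\sum_{z'}e^{(f_p(z')+R(z'))/\eps}} .
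\]
By Lemma~\ref{lem:shadow}(ii), report $p$ is always its own shadow.
Hence, the right-hand side is exactly the probability of $z$ when $v$ reports $p$.
The distribution of $R$ does not depend on the report or the shadow of $v$.
Multiplying by $f_p(z)$, summing over $Z_p$, and averaging over $R$ thus bounds the second summand by $\E_{v,p}[f_p(z^*)]\leq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $M^\eps$ be the direct mechanism that, on input $t$, draws each $r_v$ from $\sigma_v(\cdot\mid t_v)$ and runs the auxiliary game.
Suppose that the voters other than $v$ are truthful.
As types are independent, their reports are then independent with distributions $d_u$, whatever the type of $v$ is.
Thus, type $t_v$ obtains $\sum_r\sigma_v(r\mid t_v')V_v(t_v,r)$ by announcing $t_v'$.
By Lemma~\ref{lem:fixed}(i), $M^\eps$ is BIC, and its expected satisfactions are $U^\eps_v(t_v)=\max_rV_v(t_v,r)\geq V_v(t_v,t_v)$.
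Consequently,
\begin{equation}\label{eq:weights}
\lambda_v(t_v)\geq\frac1{U^\eps_v(t_v)+\eps}.
\end{equation}

Let $\Psi(t)=\max_z\sum_v\lambda_v(t_v)\sat(t_v,z)$.
By Lemma~\ref{lem:shadow}(i), the profile of shadows has distribution $\pi$.
By the definition of scores, $\Psi(p_1,\dots,p_n)\leq\max_zF(z)$.
Using~\eqref{eq:softmax} and Lemma~\ref{lem:two}, we get
\begin{equation}\label{eq:exante}
\E[\Psi(t)]\leq\E\bigl[\max_zF(z)\bigr]\leq\sum_v\E[\varphi_v(z^*)]+\eps\ln|Z|\leq2n+\eps\ln|Z|.
\end{equation}
Now fix $v$ and $t_v$, and let $v$ report $t_v$ in the auxiliary game.
Then $\Psi(t_v,p_{-v})\leq\max_zF(z)$, where the shadows $p_{-v}$ of the other voters are distributed like their types.
With $R=\sum_{u\neq v}\varphi_u$, it follows that
\begin{equation}\label{eq:interim}
\E[\Psi(t)\mid t_v]\leq\E_{v,t_v}[\varphi_v(z^*)]+\E\bigl[\max_zR(z)\bigr]+\eps\ln|Z|\leq2n+2+2\eps\ln|Z|.
\end{equation}
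In the last step, we bounded $\E[\max_zR(z)]$ by~\eqref{eq:exante}.
This is valid because $R\leq F$ and the distribution of $R$ does not depend on the report of $v$.

Finally, we let $\eps\to0$.
The BIC mechanisms form a compact polytope, so a subsequence of the $M^\eps$ converges to a BIC mechanism $M$.
Let $U$ be its expected satisfactions and fix $\gamma>0$.
By~\eqref{eq:weights}, eventually $\lambda_v(t_v)\geq1/(U_v(t_v)+\gamma)$ for all $v$ and $t_v$ along this subsequence.
By~\eqref{eq:exante} and~\eqref{eq:interim}, both bounds of the theorem therefore hold with $U_v(t_v)+\gamma$ in the denominators.
In particular, $U_v(t_v)+\gamma\geq\max_z\sat(t_v,z)/(2n+2)$ for all $\gamma>0$, so $U_v(t_v)>0$.
Letting $\gamma\to0$ completes the proof.\qed

\section{The Unavoidable Cost of Free-Riding}\label{sec:lower}

We return to multi-issue elections and show that the constant $2$ cannot be improved.
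The result also holds for the usual, outcome-wise version of EJR.
An equilibrium satisfies \emph{ex-post $\alpha$-EJR} if, with probability one, every nonempty group $G$ has a member with true satisfaction at least $\lfloor\ell(G,t)|G|/(\alpha n)\rfloor$.

\begin{theorem}\label{thm:lower}
Let $1\leq\alpha<2$ and $\beta\geq0$.
For all sufficiently large $n$ and all $k\geq n$, there is an election with $k$ issues and $n$ independent, identically distributed voters in which no equilibrium of any mechanism satisfies $\alpha$-EJR up to $\beta$.
Moreover, no equilibrium satisfies ex-post $\alpha$-EJR.
\end{theorem}

We add to Example~\ref{ex:labels} a candidate that almost everybody approves.
This candidate must win nearly a $1/\alpha$ fraction of the issues.
The few voters who dislike it must be served in small groups.
Since all others can pretend to be among them, everybody must be served in this way, which takes another $1/\alpha$ fraction.

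\begin{proof}
Fix $\delta\in(0,2-\alpha)$, and let $s=\lceil n^{2/3}\rceil$ and $L=n^3$.
In every issue, the candidates are the $s$-element subsets of $[L]$ and one further candidate $c$.
Each voter has a uniformly random label in $[L]$ and approves, in every issue, the sets that contain it.
Independently of her label, she is a \emph{fringe} voter with probability $\delta$ and a \emph{mainstream} voter otherwise.
Mainstream voters additionally approve $c$ in every issue.

Fix a mechanism and an equilibrium.
Let $x$ be the fraction of issues won by $c$, and let $y_v$ be the fraction won by sets that contain the true label of $v$.
Define
\[
X=\E[x],\qquad Y=\frac1s\sum_{v}\E[y_v\mid v\text{ is fringe}].
\]
All $o(\cdot)$ terms refer to $n\to\infty$ and are uniform in $k\geq n$, the mechanism, and the equilibrium.

We need two estimates.
If all labels are distinct, then $\sum_vy_v\leq s(1-x)$.
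Two labels coincide with probability at most $1/n$, and always $\sum_vy_v\leq n$.
Hence,
\begin{equation}\label{eq:budget}
\sum_v\E[y_v]\leq s(1-X)+1.
\end{equation}
Next, let $g_v=\E[x\mid t_v]-X$.
These variables are independent with mean zero, so
$\E[(x-X)\sum_vg_v]=\sum_v\E[g_v^2]=\E[(\sum_vg_v)^2]$.
The Cauchy--Schwarz inequality gives $\sum_v\E[g_v^2]\leq\E[(x-X)^2]\leq1$, and applying it again gives
\begin{equation}\label{eq:influence}
\sum_v\E|g_v|\leq\sqrt n.
\end{equation}

\begin{claim}\label{cl:incentives}
$X+Y\leq1+o(1)$.
\end{claim}

\begin{claimproof}
A mainstream voter can behave like the fringe type with the same label.
As this is not profitable and types are independent,
\[
\E[x+y_v\mid v\text{ is mainstream}]\geq\E[x+y_v\mid v\text{ is fringe}].
\]
It follows that
\[
X+\E[y_v]\geq\E[x+y_v\mid v\text{ is fringe}]\geq X-\frac{\E|g_v|}{\delta}+\E[y_v\mid v\text{ is fringe}].
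\]
Summing over $v$ and using~\eqref{eq:budget} and~\eqref{eq:influence}, we get $s(1-X)+1\geq sY-\sqrt n/\delta$.
The claim follows because $\sqrt n=o(s)$.
\end{claimproof}

\begin{claim}\label{cl:fair}
Fix $\eta\in(0,\delta)$.
If the equilibrium satisfies $\alpha$-EJR up to $\beta$ or ex-post $\alpha$-EJR, then
\[
X\geq\frac{1-\delta}{\alpha}-\eta-o(1)
\qquad\text{and}\qquad
Y\geq\frac{(1-\eta/\delta)(1-\eta)}{\alpha}-o(1).
\]
\end{claim}

\begin{claimproof}
First, assume $\alpha$-EJR up to $\beta$.
Consider the coalition of all mainstream types with $U_v(t_v)\leq k(X+\eta)$.
Every mainstream type has $U_v(t_v)/k-X\leq|g_v|+\E[y_v\mid t_v]$.
By Markov's inequality, \eqref{eq:budget}, and~\eqref{eq:influence}, the expected number of mainstream voters outside the coalition is at most $(\sqrt n+s+1)/\eta=o(n)$.
Let $S(t)$ form a single group, which agrees on $c$ in all issues.
Each type in the coalition has expected claim at least $k\,\E|S|/n\geq k(1-\delta-o(1))$.
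Since $\beta/k=o(1)$, the bound on $X$ follows.

Now consider the fringe types with $\alpha(U_v(t_v)+\beta)<(1-\eta)ks/n$, and let $S(t)$ be the set of voters who have such a type.
Suppose that $\E|S|\geq\eta n$.
By Chebyshev's inequality, $|S|\geq\eta n/2$ with probability $1-o(1)$, also conditional on any one of these types.
Partition $S$ into $\lceil|S|/s\rceil$ groups whose sizes differ by at most one.
Each group has at most $s$ members and thus agrees in all issues.
If $|S|\geq\eta n/2$, each group has at least $s|S|/(|S|+s)-1=(1-o(1))s$ members.
For large $n$, each of these types thus has expected claim at least $(1-\eta)ks/n$, which violates Definition~\ref{def:ejr}.
Hence $\E|S|<\eta n$, that is, $\sum_v\Pr[v\in S\mid v\text{ is fringe}]<\eta n/\delta$.
Counting only the remaining fringe types gives
\[
sY\geq n\Bigl(1-\frac\eta\delta\Bigr)\Bigl(\frac{(1-\eta)s}{\alpha n}-\frac\beta k\Bigr).
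\]
Since $k\geq n$, the bound on $Y$ follows.

Second, assume ex-post $\alpha$-EJR, and let $h$ be the number of fringe voters.
If all labels are distinct, at most $s/\eta$ voters have $y_v>\eta$.
The other mainstream voters agree on $c$, so $x+\eta+1/k\geq(n-h-s/\eta)/(\alpha n)$.
Taking expectations yields the bound on $X$.
Moreover, any $s$ fringe voters agree in all issues, so fewer than $s$ fringe voters have $y_v<s/(\alpha n)-1/k$.
This threshold is positive for large $n$.
The sum of $y_v$ over all fringe voters is therefore at least $(h-s)(s/(\alpha n)-1/k)$.
Its expectation is $\delta sY$ and $\E[h]=\delta n$, so $Y\geq1/\alpha-o(1)$.
\end{claimproof}

As $\eta\to0$, the sum of the constant terms in Claim~\ref{cl:fair} tends to $(2-\delta)/\alpha>1$.
For a small fixed $\eta$ and large $n$, this contradicts Claim~\ref{cl:incentives}.
\end{proof}

\section{Proportionality in Every Equilibrium}\label{sec:every}

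The mechanism of Theorem~\ref{thm:main} depends on the whole prior, and its guarantee concerns the truthful equilibrium.
For EJR, we can remove both restrictions and work with ordinary voting rules.

A rule may decide all issues at once or one after the other.
In the sequential case, voters observe the earlier winners, but not the ballots of others, and may react to what they observe.
We consider rules that are defined for every number of voters and guarantee a proportional average satisfaction.

\begin{definition}\label{def:prop}
A rule is \emph{$(\alpha,\beta)$-proportional} if the following holds in every election with $m$ voters.
If the members of a group $G$ vote sincerely according to a profile $t$, then, whatever the others do, the outcome $z^*$ satisfies
\[
\sum_{v\in G}\bigl(\E[\sat(t_v,z^*)]+\beta\bigr)\geq\frac{\ell(G,t)\,|G|^2}{\alpha m}.
\]
\end{definition}

For a deterministic rule, this is a condition on single ballot profiles.
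The \emph{issue-wise Nash rule} is sequential and randomized.
In each issue, it draws the winner from a lottery that maximizes the product of the approval probabilities of all nonempty ballots, with anonymous tiebreaking.
The following facts are known~\cite{ABC17,CGP24,ABM20}; we include the short proofs.

\begin{proposition}\label{prop:rules}
PAV is $(1,1)$-proportional, and the issue-wise Nash rule is $(1,0)$-proportional.
\end{proposition}

\begin{proof}
Let $a_v$ be the satisfaction of $v$ under PAV according to her ballots.
In an issue where $G$ agrees, switching to a common candidate changes the score by at least $\sum_{v\in G}1/(a_v+1)-\sum_u1/a_u$, where $u$ ranges over the voters whose ballot contains the old winner.
This change is not positive.
Summing over these issues gives $\ell(G,t)\sum_{v\in G}1/(a_v+1)\leq m$.

For the Nash rule, fix an issue where $G$ agrees, and let $a_v$ be the probability that $v$ approves its winner.
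The first-order optimality condition for a common candidate gives $\sum_{v\in G}1/a_v\leq m$.
In both cases, the statement follows from the inequality between the harmonic and the arithmetic mean.
\end{proof}

We transfer such guarantees to equilibria by comparing each type with a benchmark.
The next lemma does not require independence.

\begin{lemma}\label{lem:average}
Suppose that there are functions $b_v$ on type profiles with $U_v(t_v)\geq\E[b_v(t)\mid t_v]$ for all $v$ and $t_v$, and
\[
\sum_{v\in G}\bigl(b_v(t)+\beta\bigr)\geq\frac{\ell(G,t)\,|G|^2}{\alpha n}\qquad\text{for all $t$ and $G$}.
\]
Then $U$ satisfies $\alpha$-EJR up to $\beta$.
\end{lemma}

\begin{proof}
Fix an objection.
Summing over its groups gives $\alpha\sum_{v\in S(t)}(b_v(t)+\beta)\geq\sum_{v\in S(t)}\cl_v(t)$.
Taking expectations,
\[
\sum_v\sum_{t_v\in E_v}\pi_v(t_v)\Bigl(\alpha\bigl(U_v(t_v)+\beta\bigr)-\E[\cl_v(t)\mid t_v]\Bigr)\geq0.
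\]
So at least one summand is nonnegative.
\end{proof}

\subsection{Partly Sincere Electorates}

Suppose that each voter is \emph{sincere} with probability $\rho>0$, independently of the other voters and of the type profile.
Only she knows whether she is.
Sincere voters cast their true ballots, and the others play an equilibrium.
Then the collapse of Example~\ref{ex:pav} is limited even if the rule is left unchanged.

\begin{theorem}\label{thm:sincere}
Consider an $(\alpha,\beta)$-proportional rule and any prior, possibly correlated.
In every equilibrium, the expected satisfactions of sincere voters satisfy $(\alpha/\rho)$-EJR up to $\beta$, and so do those of strategic voters.
\end{theorem}

\begin{proof}
Let $b_v(t)$ be the expected satisfaction of $v$ given that the profile is $t$ and $v$ is sincere.
A sincere voter of type $t_v$ expects $\E[b_v(t)\mid t_v]$.
A strategic voter of this type has the same beliefs and can vote sincerely, so she expects at least as much.
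Fix $t$ and $G$, and let $G'$ be the set of sincere members of $G$.
Since $\ell(G',t)\geq\ell(G,t)$ and $\E[|G'|^2]\geq\rho^2|G|^2$, Definition~\ref{def:prop} gives
\[
\rho\sum_{v\in G}\bigl(b_v(t)+\beta\bigr)=\E\Bigl[\sum_{v\in G'}\bigl(\sat(t_v,z^*)+\beta\bigr)\Bigm| t\Bigr]\geq\frac{\rho^2\,\ell(G,t)\,|G|^2}{\alpha n}.
\]
Now apply Lemma~\ref{lem:average}.
\end{proof}

\subsection{Fully Strategic Electorates}

If types are independent, the mechanism can simulate sincere voters.
Suppose that it has one fresh profile drawn from $\pi$, which the voters do not see.
We modify a rule $\calR$ in one of two ways.
\begin{itemize}
\item \textbf{Replacement}: For each voter, toss a secret fair coin. On heads, replace all her ballots by the sincere ballots of her sampled type. Then run $\calR$.
\item \textbf{Addition}: Run $\calR$ with $2n$ voters, namely the real voters and $n$ additional voters who vote sincerely according to the sample.
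\end{itemize}

\begin{theorem}\label{thm:sample}
Let $\calR$ be $(\alpha,\beta)$-proportional and let types be independent.
\begin{enumerate}
\item[(i)] Every equilibrium of $\calR$ with replacement satisfies $4\alpha$-EJR up to $\beta/2$.
\item[(ii)] If types are identically distributed and $\calR$ is anonymous, every symmetric equilibrium of $\calR$ with addition satisfies $2\alpha$-EJR up to $\beta$.
\end{enumerate}
\end{theorem}

The games are finite, so such equilibria exist by Nash's theorem.
In the situation of (ii), PAV with $n$ sampled voters satisfies $2$-EJR up to one issue, and the issue-wise Nash rule satisfies $2$-EJR.
By Theorem~\ref{thm:lower}, no mechanism achieves a smaller constant, even if it knows the prior and may select the equilibrium.

\begin{proof}
(i) Fix an equilibrium.
Let $a_v(t_v)$ be the expected satisfaction of type $t_v$ if $\calR$ receives the sincere ballots of $t_v$ in position $v$, while all other positions are filled as in the equilibrium.
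Voter $v$ can vote sincerely, and her ballots are kept with probability $1/2$.
Thus $U_v(t_v)\geq a_v(t_v)/2$.

For a profile $t$, consider the experiment in which the \emph{sample} is $t$, while the real voters have fresh types drawn from $\pi$ and play the equilibrium.
Let $H$ be the set of replaced voters, and let
\[
b_v(t)=\E\bigl[\sat(t_v,z^*)\cdot\mathbf 1[v\in H]\bigr].
\]
Fix $t_v$, draw the rest of $t$ from the prior, and condition on $v\in H$.
Then position $v$ holds the sincere ballots of $t_v$.
By independence, the types, samples, and coins of the other positions have the same distribution as in the definition of $a_v(t_v)$.
Discarded ballots are not observed and so have no effect.
Hence $\E[b_v(t)\mid t_v]=a_v(t_v)/2\leq U_v(t_v)$.

In the experiment, the positions in $G\cap H$ hold sincere ballots according to $t$.
By Definition~\ref{def:prop},
\[
\sum_{v\in G}\Bigl(b_v(t)+\frac\beta2\Bigr)\geq\frac{\ell(G,t)\,\E[|G\cap H|^2]}{\alpha n}\geq\frac{\ell(G,t)\,|G|^2}{4\alpha n}.
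\]
The statement follows from Lemma~\ref{lem:average}.

(ii) Let $\sigma$ be the common equilibrium strategy.
For a profile $t$, run $\calR$ with the following $2n$ voters: $n$ sincere voters with types $t$, one sincere voter with a fresh type, and $n-1$ voters with fresh types who play $\sigma$.
Let $b_v(t)$ be the expectation of $\sat(t_v,z^*)$ in this experiment.
By Definition~\ref{def:prop}, $\sum_{v\in G}(b_v(t)+\beta)\geq\ell(G,t)|G|^2/(2\alpha n)$ for all $G$.

Fix $t_v$ and draw the rest of $t$ from the prior.
Then $v$ faces $n$ sincere voters and $n-1$ voters who play $\sigma$, all with independent, identically distributed types.
By anonymity, this is exactly her situation if she deviates to sincere voting in the actual game.
Hence $U_v(t_v)\geq\E[b_v(t)\mid t_v]$, and Lemma~\ref{lem:average} applies.
\end{proof}

\section{Discussion and Research Directions}\label{sec:discussion}

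For independent voters, we have determined the worst-case cost of free-riding.
Exact EJR is achievable with sincere voters.
With strategic voters, the best achievable factor for EJR and for the core tends to $2$ as the electorate grows.
This factor does not depend on the number of issues or candidates, and for the core it does not grow when approvals are replaced by arbitrary utilities.
Hiding one popular candidate is thus as harmful, in the worst case, as all forms of manipulation together.

Several questions remain.
First, Theorems~\ref{thm:main} and~\ref{thm:sample} need independence.
They can be applied conditional on public information, such as the positions of the candidates, but they do not cover uncertainty that affects many voters at once.
For correlated priors, we have a guarantee only if some voters are sincere.
Is a constant factor possible without them?
Second, our positive results concern expected satisfaction, and a particular outcome may still be unfair.
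Is there a BIC mechanism that satisfies ex-post $\alpha$-EJR for a constant $\alpha$?
By Theorem~\ref{thm:lower}, this requires $\alpha\geq2$.
Third, Theorem~\ref{thm:main} rests on a fixed point, and we do not know whether such a mechanism can be computed efficiently.
Finally, it is open whether the factor $4$ in Theorem~\ref{thm:sample} can be lowered to $2$, and whether that theorem extends to the core.

\end{document}
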